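\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\newtheorem{maincoro}{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\hN}{\widehat N}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Rescaling principle for essential singularities]{Rescaling principle for essential singularities of quasiregular mappings: singular sets of dimension zero and open targets}
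\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Okuyama--Pankka rescaling theorem in two directions. For closed targets, the isolated singularity may be replaced by any closed set of Hausdorff dimension zero, and no positive bound on the dimension would do. For isolated singularities, the target may be any oriented Riemannian manifold. It follows that a closed manifold fails to be quasiregularly elliptic exactly when, for each $K$, all closed sets of sufficiently small Hausdorff dimension are removable for $K$-quasiregular mappings into it. Sets of small dimension are likewise removable for holomorphic curves in a compact Kobayashi hyperbolic manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and $K\ge1$. A mapping $f$ from an open subset of $\R^n$ to an oriented Riemannian $n$-manifold $N$ is called \emph{$K$-quasiregular} if it is continuous, is of class $W^{1,n}_\loc$, and
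\[
\norm{Df}^n\le KJ_f\quad\text{a.e.}
\]
Manifolds are connected and have no boundary. We write $\hN$ for the one-point compactification $N\cup\{\infty\}$ if $N$ is open, and put $\hN=N$ if $N$ is closed. If $E$ is a relatively closed and nowhere dense subset of an open set $\Omega\subset\R^n$, then $a\in E$ is an \emph{essential singularity} of $f\colon\Omega\setminus E\to N$ if $f$ has no limit in $\hN$ at $a$.

Okuyama and Pankka \cite[Theorem 1]{OP} proved that a $K$-quasiregular mapping into a closed manifold can be rescaled at an isolated essential singularity so that it converges to a non-constant $K$-quasiregular mapping of $\R^n$ or $\R^n\setminus\{0\}$. Our main result is that the singularity need not be isolated. Even if the singular set is a Cantor set, at most one of its points survives in the limit. We denote Hausdorff dimension by $\dimH$.

\begin{mainth}\label{th:zero}
Let $N$ be a closed and oriented Riemannian $n$-manifold, and let $E$ be a relatively closed subset of an open set $\Omega\subset\R^n$ with $\dimH E=0$. Suppose that a $K$-quasiregular mapping $f\colon\Omega\setminus E\to N$ has an essential singularity at $a\in E$. Then there are points $x_k\to a$, positive numbers $\rho_k\to0$, and a non-constant $K$-quasiregular mapping $g\colon X\to N$, with $X=\R^n$ or $X=\R^n\setminus\{0\}$, such that
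\[
\lim_{k\to\infty}f(x_k+\rho_kv)=g(v)
\]
for all $v\in X$ outside a set of Hausdorff dimension zero.
\end{mainth}

The dimension bound is sharp: for every $n\ge2$ and $\eps>0$, the conclusion fails for some $N$ and some $E$ with $\dimH E<\eps$, already for $K=1$ (Example \ref{ex:Schottky}). An exceptional set appears in the statement because the rescaled mappings are undefined on copies of $E$ which move with $k$.

For an isolated singularity the convergence can be taken locally uniform, and here we remove the compactness of the target altogether. Neither completeness nor any bound on the geometry is assumed.

\begin{mainth}\label{th:open}
Let $N$ be any oriented Riemannian $n$-manifold, and let $f$ be a $K$-quasiregular mapping from the punctured unit ball $\B^n\setminus\{0\}$ to $N$ with an essential singularity at $0$. Then there are points $x_k\to0$ and positive numbers $\rho_k\to0$ such that the mappings $v\mapsto f(x_k+\rho_kv)$ converge locally uniformly on $X=\R^n$ or on $X=\R^n\setminus\{0\}$ to a non-constant $K$-quasiregular mapping $g\colon X\to N$.
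\end{mainth}

The two extensions cannot be combined, since Theorem \ref{th:zero} fails for open targets even when $E$ is countable (Example \ref{ex:open}).

Rescaling theorems of this type descend from the lemmas of Zalcman \cite{Za} and Miniowitz \cite{Mi}. Ikonen and Pim \cite{IP} have recently proved such a lemma for non-normal families of quasiregular curves. They allow non-compact targets, for equibounded families and under bounds on the sectional curvature and the injectivity radius. Theorem \ref{th:open} rests instead on a Hurwitz theorem for the point at infinity of an arbitrary manifold (Lemma \ref{lem:Montel}).

A manifold $N$ is \emph{quasiregularly elliptic} if some quasiregular mapping $\R^n\to N$ is non-constant. Our first corollary says that the little and the big Picard theorems are equivalent for every target.

\begin{maincoro}\label{cor:elliptic}
An oriented Riemannian $n$-manifold $N$ is quasiregularly elliptic if and only if some quasiregular mapping $\B^n\setminus\{0\}\to N$ has an essential singularity at $0$.
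\end{maincoro}

For closed $N$ this is in \cite[Theorem 2]{OP}, and for $n=2$ it is classical; see Royden \cite{Ro}. A big Picard theorem for targets with many ends is due to Holopainen and Pankka \cite{HP}.

We prove Theorem \ref{th:zero} for sequences of mappings, and this gives removability of sets of positive dimension.

\begin{maincoro}\label{cor:removable}
Let $N$ be a closed and oriented Riemannian $n$-manifold which is not quasiregularly elliptic, and let $K\ge1$. Then there is $\eps=\eps(N,K)>0$ with the following property. If $E$ is relatively closed in an open set $\Omega\subset\R^n$ and $\dimH E<\eps$, then every $K$-quasiregular mapping $\Omega\setminus E\to N$ extends to a $K$-quasiregular mapping $\Omega\to N$.
\end{maincoro}

By Corollary \ref{cor:elliptic}, not even a point is removable for all $K$ when $N$ is elliptic. Corollary \ref{cor:removable} applies, for example, whenever $\dim H^j(N;\R)>\binom nj$ for some $j$, by a theorem of Prywes \cite{Pr}. For mappings into a single coordinate ball it is Iwaniec's removability theorem for bounded quasiregular mappings \cite{Iw}. See also Frances \cite{Fr} for conformal immersions, and Ikonen \cite{Ik} for removability under a finite energy hypothesis. Our $\eps$ comes from a compactness argument and is not explicit.

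The proof of Theorem \ref{th:zero} works for targets of any dimension, and in particular for holomorphic curves.

\begin{maincoro}\label{cor:holomorphic}
Let $N$ be a compact Kobayashi hyperbolic complex manifold. Then there is $\eps=\eps(N)>0$ such that, whenever $E$ is relatively closed in an open set $\Omega\subset\bC$ and $\dimH E<\eps$, every holomorphic mapping $\Omega\setminus E\to N$ extends holomorphically to $\Omega$.
\end{maincoro}

Nishino \cite{Ni} proved that polar sets are removable when $N$ is a compact Riemann surface of genus at least two, and J\"arvi \cite{Ja} treated some sets of positive capacity for such targets. The removability of polar sets for all compact hyperbolic targets, singular ones included, was proved very recently by Liu, Yang, and You \cite{LYY}. They use a coercivity inequality for almost calibrated surfaces of genus zero. Polar sets have Hausdorff dimension zero, so Corollary \ref{cor:holomorphic} strengthens this extension theorem for smooth targets.

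The proof of Theorem \ref{th:zero} has three steps. We first replace $f$ by Lipschitz mappings of $\R^n$ which are quasiregular except for a small fraction of their energy. This adapts the Lipschitz truncation method of Lewis \cite{Le}, which Faraco and Zhong \cite{FZ} applied to quasiregular mappings. Next, an estimate modelled on the degree bounds of Bourgain, Brezis, Mironescu, and Nguyen \cite{BBM,BBN} shows that these mappings oscillate on many balls. Finally, a continuous form of a lemma of Benjamini and Schramm \cite[Lemma 2.3]{BS} shows that, seen from one of these balls, the energy is locally bounded away from a single point.

\section{Preliminaries}\label{sec:pre}

Euclidean balls are written $\B^n(x,r)$ and $\B^n(r)=\B^n(0,r)$, and balls in a manifold $B(y,r)$. We write $\norm{A}$ for the operator norm, $t_+=\max(t,0)$, and $\cM$ for the centred Hardy--Littlewood maximal operator.

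\subsection{Small sets}
For $1<q<n$, the Sobolev capacity $C_q(A)$ of $A\subset\R^n$ is the infimum of $\int(|\phi|^q+|\nabla\phi|^q)$ over all $\phi\in W^{1,q}(\R^n)$ with $\phi\ge1$ on a neighborhood of $A$. It is an outer measure, and
\begin{equation}\label{eq:capdim}
\dimH A<n-q\ \Longrightarrow\ C_q(A)=0\ \Longrightarrow\ \dimH A\le n-q;
\end{equation}
see \cite[Chapter 2]{HKM}. If $E$ is relatively closed in $\Omega$ and $\dimH E<1$, then almost every line parallel to a coordinate axis misses $E$. Hence $W^{1,p}(\Omega\setminus E)=W^{1,p}(\Omega)$ for all $p\ge1$.

\subsection{Closed targets}\label{sec:closed}
In this subsection and in Section \ref{sec:zero}, $N$ is a closed Riemannian manifold of dimension at least $n$, and $\omega$ is a smooth $n$-form on $N$, not necessarily closed. A continuous $W^{1,n}_\loc$-mapping $f$ from an open subset of $\R^n$ to $N$ is \emph{$(K,\omega)$-quasiregular} if
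\begin{equation}\label{eq:qr}
\norm{Df}^n\le K\star f^*\omega\quad\text{a.e.}
\end{equation}
When $\omega$ is the volume form of an oriented $n$-manifold, this is $K$-quasiregularity.

By Nash's theorem, we may assume that
\[
N\subset\R^{m-1}\times\{1\}\subset\R^m
\]
isometrically. We extend $\omega$ to a smooth compactly supported form on $\R^m$. Constants $C$ and $c$ are positive, may change from line to line, and depend only on $n$, $K$, the embedded manifold $N$, and $\omega$. The function
\[
W(y,A)=\bigl(\norm A^n-K\omega_y(Ae_1,\dots,Ae_n)\bigr)_+,\qquad y\in\R^m,\ A\in\R^{m\times n},
\]
is continuous and satisfies $0\le W(y,A)\le C\norm A^n$. It is polyconvex, and so quasiconvex, in $A$. By the theorem of Acerbi and Fusco \cite{AF}, these properties imply that
\begin{equation}\label{eq:lsc}
\int_VW(g,Dg)\le\liminf_{k\to\infty}\int_VW(h_k,Dh_k)
\end{equation}
whenever $V$ is a ball and $h_k\to g$ weakly in $W^{1,n}(V,\R^m)$.

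For $h\in L^1_\loc(\R^n,\R^m)$, let $\osc_h(x,t)$ be the mean value of $|h-h_B|$ over $B=\B^n(x,t)$, where $h_B$ is the mean value of $h$ over $B$. We measure families of balls by the hyperbolic volume
\[
d\sigma=t^{-n-1}\,dx\,dt\quad\text{on }\R^n\times(0,\infty).
\]
The following estimate is proved by the extension method of \cite{BBM,BBN}.

\begin{lemma}\label{lem:degree}
Let $h\in W^{1,n}_\loc(\R^n,\R^m)$ be bounded, and constant outside a compact set. Then, for every $\delta>0$,
\[
\Bigl|\int_{\R^n}h^*\omega\Bigr|\le C\delta\int_{\R^n}\norm{Dh}^n+C\norm h_\infty^{n+1}\,\sigma(\{\osc_h>\delta\}).
\]
\end{lemma}

\begin{proof}
Fix $\varphi\in C_0^\infty(\B^n)$ with integral one, and set
\[
H(x,t)=H_t(x)=\int h(x+tz)\varphi(z)\,dz,\qquad M=\cM\norm{Dh}.
\]
Differentiating $h$ under the integral gives $\norm{DH(x,t)}\le CM(x)$. The first derivatives of the kernel $t^{-n}\varphi((y-x)/t)$ with respect to $x$ and $t$ are bounded by $Ct^{-n-1}$ and have integral zero in $y$. Thus also $\norm{DH(x,t)}\le C\osc_h(x,t)/t$.

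The integral $\int H_t^*\omega$ tends to $\int h^*\omega$ as $t\to0$, since $H_t-h\to0$ in $W^{1,n}$. It tends to $0$ as $t\to\infty$, since $\norm{DH_t}_{L^n}\le Ct^{1-n}\norm{Dh}_{L^1}$. By Stokes' theorem,
\[
\Bigl|\int_{\R^n}h^*\omega\Bigr|\le\int_{\R^n\times(0,\infty)}|H^*d\omega|
\le C\iint\min\Bigl(M(x),\frac{\osc_h(x,t)}t\Bigr)^{n+1}dt\,dx.
\]
On the set $\{\osc_h>\delta\}$ we use $\osc_h\le2\norm h_\infty$. On its complement we use
\[
\int_0^\infty\min(M(x),\delta/t)^{n+1}\,dt=(1+1/n)\,\delta M(x)^n
\]
and the boundedness of $\cM$ on $L^n$.
\end{proof}

The next lemma is known for equidimensional targets \cite{GHP}; compare also \cite{Ik}. We include the short proof.

\begin{lemma}\label{lem:continuous}
Let $U\subset\R^n$ be open. If $g\in W^{1,n}_\loc(U,\R^m)$ takes values in $N$ and satisfies \eqref{eq:qr} almost everywhere, then $g$ has a continuous representative.
\end{lemma}

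\begin{proof}
Write $e(A)=\int_A\norm{Dg}^n$. Let $B$ be a ball of radius $r$ with $2B\Subset U$, and let $y$ be the mean value of $g$ over $A=2B\setminus B$. Put $h=y+\zeta(g-y)$, where $\zeta\in C_0^\infty(2B)$, $0\le\zeta\le1$, $\zeta=1$ on $B$, and $|\nabla\zeta|\le2/r$. The Poincar\'e inequality gives $\int_A\norm{Dh}^n\le Ce(A)$, and then $\osc_h\le Ce(2B)^{1/n}$ everywhere. By \eqref{eq:qr} and Lemma \ref{lem:degree},
\[
e(B)\le K\Bigl|\int_{\R^n}h^*\omega\Bigr|+Ce(A)\le C_1e(2B)^{1+1/n}+C_1\bigl(e(2B)-e(B)\bigr),
\]
with $C_1$ independent of $B$. Every point of $U$ has a neighborhood $V$ with $C_1e(V)^{1/n}\le1/2$. For $2B\Subset V$ we get $(C_1+1)e(B)\le(C_1+1/2)e(2B)$. Iteration and Morrey's Dirichlet growth theorem show that $g$ is locally H\"older continuous.
\end{proof}

Let $f\colon\Omega\setminus E\to N$ be $(K,\omega)$-quasiregular, where $E$ is relatively closed and $\dimH E<1$. We say that $f$ has \emph{infinite energy at} $a\in E$ if $\int_{V\setminus E}\norm{Df}^n=\infty$ for every neighborhood $V\subset\Omega$ of $a$. If this is not the case, then $f$ is of class $W^{1,n}$ near $a$, and by Lemma \ref{lem:continuous} it extends $(K,\omega)$-quasiregularly to a neighborhood of $a$. In particular, $f$ has infinite energy at each essential singularity.

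\subsection{Arbitrary targets}
Let now $N$ be any oriented Riemannian $n$-manifold. For a compact subset $F$ of an open set $G$, let $\capa(G,F)$ be the infimum of $\int|\nabla\phi|^n$ over $\phi\in C_0^\infty(G)$ with $\phi\ge1$ on $F$. In Section \ref{sec:open} we use the following standard facts. We give the Euclidean references; for the theory on manifolds, see \cite{MR,Ho}.

A locally uniform limit of $K$-quasiregular mappings into $N$ is $K$-quasiregular. A non-constant $K$-quasiregular mapping $f\colon U\to N$ of a domain $U\subset\R^n$ is discrete and open, and
\begin{equation}\label{eq:cap}
\capa(f(U),f(F))\le C(n,K)\capa(U,F)
\end{equation}
for compact $F\subset U$ \cite[I.4.1 and II.10.10]{Ri}. If $u$ is positive, continuous, and $n$-superharmonic on an open set containing $f(U)$, then $u\circ f$ is $\mathcal A$-superharmonic for an operator $\mathcal A$ whose structure constants depend only on $n$ and $K$. Hence
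\begin{equation}\label{eq:log}
\int_U|\zeta|^n|\nabla\log(u\circ f)|^n\le C(n,K)\int_U|\nabla\zeta|^n,\qquad\zeta\in C_0^\infty(U);
\end{equation}
see \cite[Chapters 3, 7, and 14]{HKM}. Finally, a uniformly bounded sequence of $n$-harmonic functions has a subsequence converging locally uniformly to an $n$-harmonic function \cite[Chapter 6]{HKM}.

\section{Proof of Theorem \ref{th:zero}}\label{sec:zero}

We work in the setting of Section \ref{sec:closed} and prove the following statement. After a translation, Theorem \ref{th:zero} is the case of a constant sequence.

\begin{theorem}\label{th:sequence}
For $k\in\bN$, let $E_k$ be relatively closed in an open set $\Omega_k\subset\R^n$, and let $f_k\colon\Omega_k\setminus E_k\to N$ be a $(K,\omega)$-quasiregular mapping with infinite energy at $0\in E_k$. Suppose that $\dimH E_k\to0$. Then, after passing to a subsequence, there are $x_k\to0$, positive $\rho_k\to0$, and a non-constant $(K,\omega)$-quasiregular mapping $g\colon X\to N$, with $X=\R^n$ or $X=\R^n\setminus\{0\}$, such that $f_k(x_k+\rho_kv)\to g(v)$ for all $v\in X$ outside a set of Hausdorff dimension zero.
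\end{theorem}

The first lemma trades the singular set for a small error term $\psi$.

\begin{lemma}\label{lem:truncation}
Let $0<s\le1/4$ and $q=n-\sqrt s$. Let $E$ be relatively closed in $\Omega$ with $\dimH E<s$, and let $f\colon\Omega\setminus E\to N$ be $(K,\omega)$-quasiregular with infinite energy at $0\in E$. Then there is a Lipschitz function $\eta\colon\R^n\to[0,1]$, compactly supported in $\Omega\cap\B^n(s)$, such that the mapping
\[
u=\eta f\ \text{ on }\Omega\setminus E,\qquad u=0\ \text{ elsewhere},
\]
belongs to $W^{1,q}(\R^n,\R^m)$ and has the following property. There are $\lambda>0$, a non-constant compactly supported $C\lambda$-Lipschitz mapping $h\colon\R^n\to\R^m$ with $|h|\le C$, an open set $O\subset\R^n$, and a measurable function $\psi\ge0$ such that
\begin{enumerate}
\item[(i)] $\norm{Dh}^n\le\psi$ a.e.\ outside the set $\{x\in\Omega\setminus E\colon h(x)=f(x)\}$;
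\item[(ii)] $h=u$ a.e.\ outside $O$, and $\lambda^n+\lambda^{n-q}\norm{Du}^q\le\psi$ a.e.\ in $O$;
\item[(iii)] $\int_{\R^n}\psi\le C\sqrt s\int_{\R^n}\norm{Dh}^n$.
\end{enumerate}
The constant $C$ does not depend on $s$, $\Omega$, $E$, or $f$.
\end{lemma}

\begin{proof}
Put $p=n-s$. Since $\dimH E<1$, there is a ball $B\Subset\Omega\cap\B^n(s)$ about $0$ whose boundary misses $E$. The set $F=E\cap B$ is compact. Fix $\chi\in C_0^\infty(\Omega\cap\B^n(s))$ with $0\le\chi\le1$, $\chi=1$ on $B$, and $E\cap\spt\chi=F$.

We will choose $\eta$ so that $u\in W^{1,p}(\R^n,\R^m)$, together with a set $G$ on which $u=f$ and a number $\lambda_0\ge0$. With $M=\cM\norm{Du}$, we then write
\begin{gather*}
\Phi(\lambda)=\int_{\{M\le\lambda\}}\norm{Du}^n,\qquad
\Theta(\lambda)=\int_{\{M\le\lambda\}\setminus G}\norm{Du}^n,\\
\Psi(\lambda)=\lambda^{n-q}\int_{\{M>\lambda\}}M^q,
\end{gather*}
and look for $\lambda>\lambda_0$ at which $\Theta+\Psi$ is much smaller than $\Phi$.

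\emph{Case 1: $\int_{B\setminus F}\norm{Df}^p<\infty$.} Take $\eta=\chi$ and $G=B\setminus F$. Then $u\in W^{1,p}(\R^n,\R^m)$. The function $\Theta$ is bounded, because $\spt\chi\setminus B$ is a compact subset of $\Omega\setminus E$. On the other hand, $\Phi(\lambda)\to\infty$ as $\lambda\to\infty$, because $f$ has infinite energy at $0$. We fix $\lambda_0$ so that
\begin{equation}\label{eq:case1}
\Theta(\lambda)\le s\Phi(\lambda)\quad\text{for all }\lambda>\lambda_0.
\end{equation}

\emph{Case 2: $\int_{B\setminus F}\norm{Df}^p=\infty$.} By \eqref{eq:capdim}, $C_p(F)=0$. So there are non-negative $w_j\in C_0^\infty(B)$, supported within distance $1/j$ of $F$, with $w_j\ge1$ near $F$ and $\norm{\nabla w_j}_{L^p}\le2^{-j}$. The function $w=\sum_{j\ge1}w_j$ is smooth outside $F$, tends to $\infty$ at $F$, and satisfies $\norm{\nabla w}_{L^p}\le1$. Hence
\[
A(t)=\int_{B\cap\{w\le t\}}\norm{Df}^p
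\]
is finite and non-decreasing, and tends to $\infty$ with $t$. There are arbitrarily large $t$ for which
\[
A(t+\tau)\le(1+s)A(t),\qquad\text{where }\tau=A(t)^{-1/(2p)}.
\]
This is Borel's growth argument: otherwise, for large $t_0$, the recursion $t_{j+1}=t_j+A(t_j)^{-1/(2p)}$ would give $A(t_j)\ge(1+s)^jA(t_0)$, and $A$ would be unbounded on the bounded sequence $(t_j)$. For such $t>0$, take
\[
\eta=\chi\min\bigl(1,(t+\tau-w)_+/\tau\bigr),\qquad G=B\cap\{w\le t\},\qquad\lambda_0=0.
\]
Then $\eta$ is Lipschitz and vanishes near $F$, and
\[
\int_{B\setminus G}\norm{Du}^p\le C\bigl(A(t+\tau)-A(t)\bigr)+C\tau^{-p}\le CsA(t)+CA(t)^{1/2}.
\]
Outside $B$, the mapping $u$ does not depend on $t$. Since $A(t)=\int_G\norm{Du}^p$, we may therefore fix $t$ so large that
\begin{equation}\label{eq:case2}
\int_{\R^n\setminus G}\norm{Du}^p\le Cs\int_{\R^n}\norm{Du}^p.
\end{equation}

\emph{The choice of $\lambda$.} In both cases, let
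\[
T=\{\norm{Du}>\lambda_0/2\},\qquad I=\int_T\norm{Du}^p,\qquad M_0=\max(M,\lambda_0).
\]
We have $0<I<\infty$; in Case 1, positivity holds because $Du$ has compact support and is not in $L^n$. On $\{M>\lambda_0\}$ we have $M\le2\cM(\norm{Du}\mathbf 1_T)$. The norm of $\cM$ on $L^p$ is bounded uniformly for $n-1/4\le p\le n$, so
\begin{equation}\label{eq:maximal}
\int_{\{M>\lambda_0\}}M^p\le CI\qquad\text{and}\qquad\int_TM_0^p\le CI.
\end{equation}
By Fubini's theorem,
\[
J:=\int_{\lambda_0}^\infty\Phi(\lambda)\frac{d\lambda}{\lambda^{1+s}}=\frac1s\int_{\R^n}\norm{Du}^nM_0^{-s},
\]
which is finite because $\norm{Du}\le M$ a.e. H\"older's inequality and \eqref{eq:maximal} give
\[
I\le\Bigl(\int_T\norm{Du}^nM_0^{-s}\Bigr)^{p/n}\Bigl(\int_TM_0^p\Bigr)^{s/n}\le(sJ)^{p/n}(CI)^{s/n}.
\]
Thus $I\le CsJ$. Since $p-q\ge\sqrt s/2$, Fubini's theorem and \eqref{eq:maximal} now yield
\[
\int_{\lambda_0}^\infty\Psi(\lambda)\frac{d\lambda}{\lambda^{1+s}}\le\frac1{p-q}\int_{\{M>\lambda_0\}}M^p\le C\sqrt s\,J.
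\]
We also have
\[
\int_{\lambda_0}^\infty\Theta(\lambda)\frac{d\lambda}{\lambda^{1+s}}\le CsJ.
\]
In Case 1 this follows from \eqref{eq:case1}. In Case 2 the integral is at most $s^{-1}\int_{\R^n\setminus G}\norm{Du}^p$, which is at most $CI$ by \eqref{eq:case2}. As $0<J<\infty$, there is $\lambda>\lambda_0$ with
\begin{equation}\label{eq:lambda}
\Theta(\lambda)+\Psi(\lambda)<C\sqrt s\,\Phi(\lambda).
\end{equation}

\emph{The truncation.} The set $O=\{M>\lambda\}$ is open and bounded. At Lebesgue points $x,y$ of $u$ we have the standard inequality
\[
|u(x)-u(y)|\le C|x-y|(M(x)+M(y)).
\]
Hence $u$ agrees a.e.\ outside $O$ with a $C\lambda$-Lipschitz mapping $h\colon\R^n\to\R^m$. After composing $h$ with the projection onto a closed ball containing $N\cup\{0\}$, we have $|h|\le C$. The mapping $h$ has compact support, and $Dh=Du$ a.e.\ outside $O$. So $\int\norm{Dh}^n\ge\Phi(\lambda)>0$. Put
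\[
\psi=C\lambda^{n-q}M^q\,\mathbf 1_O+\norm{Du}^n\,\mathbf 1_{\R^n\setminus(O\cup G)}.
\]
Then (i) and (ii) hold if $C$ is large enough, and (iii) follows from \eqref{eq:lambda}.
\end{proof}

The second lemma is a version for measures of the Benjamini--Schramm lemma on finite sets. It is responsible for the fact that $X$ has at most one puncture. For a finite and absolutely continuous measure $\mu$ on $\R^n$ and $R\ge1$, define the upper semicontinuous function
\[
S_R\mu(x,t)=\inf_{y\in\R^n}\mu\bigl(\B^n(x,Rt)\setminus\B^n(y,t/R)\bigr).
\]

\begin{lemma}\label{lem:BS}
For every $\theta>0$, we have $\sigma(\{S_R\mu>\theta\})\le C(n,R)\,\mu(\R^n)/\theta$.
\end{lemma}

\begin{proof}
Fix an integer $L>\sqrt nR^2$. Write $Q(x,\ell)=x+[-\ell/2,\ell/2)^n$ and $\nu(Q)=\min(\mu(Q),\theta/2)$. By Fubini's theorem,
\[
0\le F(\ell):=\ell^{-n}\int_{\R^n}\nu(Q(x,\ell))\,dx\le\mu(\R^n).
\]
Divide $Q(x,\ell)$ into $L^n$ congruent cubes $Q_i$, and put
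\[
D(x,\ell)=\sum_i\nu(Q_i)-\nu(Q(x,\ell))\ge0.
\]
Then $\ell^{-n}\int D(x,\ell)\,dx=F(\ell/L)-F(\ell)$. The integral of this difference against $d\ell/\ell$ telescopes, so
\begin{equation}\label{eq:telescope}
\int D\,d\sigma\le\mu(\R^n)\log L.
\end{equation}

Suppose that $S_R\mu(x,t)>\theta$, and let $\ell=2Rt$. The cube $Q(x,\ell)$ contains $\B^n(x,Rt)$, and each $Q_i$ lies in a ball of radius $t/R$. Hence $\sum_{i\ne j}\mu(Q_i)>\theta$ for every $j$. It follows that $\sum_i\nu(Q_i)\ge\theta$. This is clear if two of the cubes have measure at least $\theta/2$, and otherwise $\nu(Q_i)=\mu(Q_i)$ for all but at most one $i$. Thus $D(x,2Rt)\ge\theta/2$. By \eqref{eq:telescope} and Chebyshev's inequality, the claim holds with $C(n,R)=2(2R)^n\log L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sequence}]
Discarding finitely many terms, choose $s_k\to0$ with $\dimH E_k<s_k\le1/4$. Let $q_k$, $\eta_k$, $u_k$, $\lambda_k$, $h_k$, $O_k$, and $\psi_k$ be given by Lemma \ref{lem:truncation}, and put $\mathcal E_k=\int\norm{Dh_k}^n\in(0,\infty)$. Almost everywhere on $\{h_k=f_k\}$ we have $Dh_k=Df_k$, and so $W(h_k,Dh_k)=0$. Thus (i) gives
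\begin{equation}\label{eq:defect}
W(h_k,Dh_k)\le C\psi_k\quad\text{a.e.\ in }\R^n.
\end{equation}

\emph{Step 1: the choice of $x_k$ and $\rho_k$.} By \eqref{eq:defect}, (iii), and Lemma \ref{lem:degree},
\[
\mathcal E_k\le K\int h_k^*\omega+C\int\psi_k\le C(\delta+\sqrt{s_k})\,\mathcal E_k+C\sigma(\{\osc_{h_k}>\delta\})
\]
for all $\delta>0$. We may therefore fix $\delta>0$ and $c_0>0$ such that
\[
\sigma(\{\osc_{h_k}>\delta\})\ge c_0\mathcal E_k
\]
for all large $k$. By (iii), the measure
\[
d\mu_k=\bigl(\norm{Dh_k}^n+s_k^{-1/2}\psi_k\bigr)\,dx
\]
has total mass at most $C\mathcal E_k$. For each integer $R\ge1$, Lemma \ref{lem:BS} gives $\theta_R$, independent of $k$, with $\sigma(\{S_R\mu_k>\theta_R\})\le2^{-R-1}c_0\mathcal E_k$. Summing over $R$, we find for all large $k$ a pair $(x_k,\rho_k)$ such that
\begin{equation}\label{eq:choice}
\osc_{h_k}(x_k,\rho_k)>\delta\qquad\text{and}\qquad S_R\mu_k(x_k,\rho_k)\le\theta_R\quad\text{for all }R.
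\end{equation}
Let $T_k(v)=x_k+\rho_kv$, and set
\begin{gather*}
\tilde h_k=h_k\circ T_k,\qquad\tilde u_k=u_k\circ T_k,\qquad\tilde\psi_k=\rho_k^n\,\psi_k\circ T_k,\\
\tilde\lambda_k=\rho_k\lambda_k,\qquad\tilde O_k=T_k^{-1}(O_k),\qquad\tilde\mu_k(A)=\mu_k(T_k(A)).
\end{gather*}
Properties (i), (ii), and \eqref{eq:defect} are invariant under this rescaling, and $\tilde\mu_k$ has density $\norm{D\tilde h_k}^n+s_k^{-1/2}\tilde\psi_k$. Since $\tilde h_k$ is $C\tilde\lambda_k$-Lipschitz and $\osc_{\tilde h_k}(0,1)>\delta$, we have
\begin{equation}\label{eq:scale}
\tilde\lambda_k\ge c>0.
\end{equation}

\emph{Step 2: the domain $X$.} By \eqref{eq:choice}, there are points $y_{k,R}\in\B^n(R+1)$ with
\[
\tilde\mu_k\bigl(\B^n(R)\setminus\B^n(y_{k,R},1/R)\bigr)\le\theta_R+1.
\]
Pass to a subsequence along which $y_{k,R}$ converges to a point $y_R$ for each $R$. Let $P$ be the set of points having no neighborhood $V$ with $\sup_k\tilde\mu_k(V)<\infty$. Then $P\cap\B^n(R)\subset\bar\B^n(y_R,1/R)$ for all $R$, so $P$ has at most one point. Put $X=\R^n\setminus P$. The sequence $(\tilde h_k)$ is uniformly bounded and is bounded in $W^{1,n}_\loc(X,\R^m)$, and
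\begin{equation}\label{eq:error}
\tilde\psi_k\to0\quad\text{in }L^1_\loc(X).
\end{equation}

\emph{Step 3: the limit $g$.} Along a further subsequence, $\tilde h_k$ converges to a mapping $g$ weakly in $W^{1,n}_\loc(X,\R^m)$ and almost everywhere. By bounded convergence, $\osc_g(0,1)\ge\delta$. So $g$ is not constant.

Let $d(y)=\dist(y,N)$ and $\Pi(y)=(d(y),d(y)y)$ for $y\in\R^m$. The mapping $\Pi$ is Lipschitz on bounded sets and vanishes on $N$. By (i), we have $\norm{D(\Pi\circ\tilde h_k)}^n\le C\tilde\psi_k$ a.e. Since $X$ is connected, \eqref{eq:error} shows that $\Pi\circ g$ is constant. If the constant $d\circ g$ were positive, then $g$ would be constant. Hence $g$ takes values in $N$ almost everywhere.

By \eqref{eq:lsc}, \eqref{eq:defect}, and \eqref{eq:error}, $W(g,Dg)=0$ a.e.; that is, $g$ satisfies \eqref{eq:qr}. By Lemma \ref{lem:continuous}, we may take $g$ to be continuous. Thus $g\colon X\to N$ is a non-constant $(K,\omega)$-quasiregular mapping.

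\emph{Step 4: convergence of the original mappings.} Let $V\Subset X$ be open. By (ii), \eqref{eq:scale}, and \eqref{eq:error},
\[
|V\cap\tilde O_k|\le\tilde\lambda_k^{-n}\int_V\tilde\psi_k\to0,
\]
so $\tilde u_k\to g$ in measure on $V$. Likewise, the right-hand side of
\[
\int_V\norm{D\tilde u_k}^{q_k}\le\int_V\bigl(1+\norm{D\tilde h_k}^n\bigr)+\tilde\lambda_k^{q_k-n}\int_V\tilde\psi_k
\]
is bounded. Since $q_k\to n$, for each $q\in(1,n)$ a tail of $(\tilde u_k)$ is bounded in $W^{1,q}(V,\R^m)$. For fixed $\eps>0$, the same is then true of the functions
\[
\phi_k=\min\bigl(1,(2|\tilde u_k-g|/\eps-1)_+\bigr).
\]
As $|V\cap\{\phi_k\ne0\}|\to0$, H\"older's inequality gives $\phi_k\to0$ in $W^{1,q}(V)$ for every $q\in(1,n)$. This holds for all $V\Subset X$.

The mapping $\tilde u_k$ is continuous outside the compact set $F_k=T_k^{-1}(E_k\cap\spt\eta_k)$, and $C_q(F_k)=0$ for large $k$ by \eqref{eq:capdim}. Moreover, $\phi_k=1$ on the open set $\{v\in X\setminus F_k\colon|\tilde u_k(v)-g(v)|>\eps\}$. Multiplying $\phi_k$ by a fixed function in $C_0^\infty(X)$ equal to $1$ on $V$, we conclude that
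\[
C_q(\{v\in V\colon|\tilde u_k(v)-g(v)|>\eps\})\to0
\]
for all $V\Subset X$, $\eps>0$, and $q\in(1,n)$.

Exhaust $X$ by an increasing sequence of open sets $V_j\Subset X$. Choose $k_1<k_2<\cdots$ so that $Z_j=\{v\in V_j\colon|\tilde u_{k_j}(v)-g(v)|>1/j\}$ satisfies $C_{n-1/i}(Z_j)\le2^{-j}$ for $2\le i\le j$. The set $Z=\bigcap_l\bigcup_{j\ge l}Z_j$ has $C_{n-1/i}(Z)=0$ for all $i\ge2$, so $\dimH Z=0$. Along this subsequence, $u_k(T_k(v))\to g(v)$ for every $v\in X\setminus Z$.

Recall that the last coordinate of every point of $N$ is $1$. Thus, for $v\in X\setminus Z$ and large $k$, we have $u_k(T_k(v))\ne0$, so that $T_k(v)$ lies in $(\Omega_k\setminus E_k)\cap\B^n(s_k)$. The last coordinate of $u_k(T_k(v))$ is then $\eta_k(T_k(v))$, which therefore tends to $1$. Hence $f_k(T_k(v))\to g(v)$. Since $T_k(v)\to0$ for two different values of $v$, we also get $x_k\to0$ and $\rho_k\to0$. Finally, if $P=\{y\}$, we replace $x_k$ by $x_k+\rho_ky$ to move the puncture to the origin.
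\end{proof}

\begin{ex}\label{ex:Schottky}
Schottky groups show that the hypothesis $\dimH E=0$ in Theorem \ref{th:zero} is sharp. Fix four points in $\B^n$, consider the closed balls of a small radius $r$ about them, and group these balls in two pairs. For each pair, compose the inversion in the boundary of the first ball with the Euclidean reflection exchanging the two balls. The two resulting M\"obius transformations preserve orientation and generate a free group $\Gamma$. For each $j$, its limit set $E\subset\B^n$ is covered by $4\cdot3^j$ balls of radius at most $(Ar^2)^j$, where $A$ depends only on the four points. So $\dimH E\to0$ as $r\to0$.

The quotient $N=((\R^n\cup\{\infty\})\setminus E)/\Gamma$ is a closed oriented manifold. It has a Riemannian metric for which the projection $f\colon\B^n\setminus E\to N$ is $1$-quasiregular. Every point of $E$ is an essential singularity of $f$, since every orbit of $\Gamma$ accumulates there. However, $\pi_1(N)$ maps onto $\Gamma$ and so has exponential growth, whereas the fundamental group of a closed quasiregularly elliptic manifold has polynomial growth by Varopoulos's theorem \cite[pp.\ 146--147]{VSC}. Thus all quasiregular mappings $\R^n\to N$ are constant. So are all quasiregular mappings $\R^n\setminus\{0\}\to N$, by composition with the Zorich mapping (see Section \ref{sec:cor}). The example also shows that $\eps$ in Corollary \ref{cor:removable} must depend on $N$.
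\end{ex}

\section{Proof of Theorem \ref{th:open}}\label{sec:open}

In this section $N$ is an arbitrary oriented Riemannian $n$-manifold. We fix a metric on the compact metrizable space $\hN$. The first lemma is a form of the familiar fact that continua have positive conformal capacity.

\begin{lemma}\label{lem:continua}
Let $Y$ be a Riemannian $n$-manifold. Let $\gamma_j\subset Y$ be continua which meet a fixed compact set and have diameters at least $d>0$. If continuous functions $v_j\in W^{1,n}_\loc(Y)$ satisfy $v_j\ge1$ on $\gamma_j$ and $v_j\le0$ on a fixed non-empty open set, then $\int_Y|\nabla v_j|^n$ does not tend to zero.
\end{lemma}

\begin{proof}
Suppose that it does. Since $Y$ is connected, the Poincar\'e inequality gives $(v_j)_+\to0$ in $W^{1,n}_\loc(Y)$. Pass to a subsequence for which points of $\gamma_j$ converge to some $y\in Y$. By Fubini's theorem, there is a small geodesic sphere $S=\partial B(y,r)$ with $r<d/2$ such that $(v_j)_+\to0$ in $W^{1,n}(S)$ along a further subsequence. As $\dim S<n$, the convergence is uniform on $S$. This is impossible, since $\gamma_j$ meets $S$ for large $j$.
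\end{proof}

\begin{lemma}\label{lem:Montel}
Let $U\subset\R^n$ be a domain, and let $f_j\colon U\to N$, $j\in\bN$, be $K$-quasiregular.
\begin{enumerate}
\item[(a)] If all $f_j$ omit a fixed non-empty open set, then they are equicontinuous as mappings into $\hN$.
\item[(b)] If $f_j$ converges locally uniformly to $g\colon U\to\hN$, then either $g\equiv\infty$, or $g$ is a $K$-quasiregular mapping into $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that equicontinuity fails at $x\in U$. Along a subsequence, there are $r_j\to0$ for which the diameters in $\hN$ of the continua $\gamma_j=f_j(\bar\B^n(x,r_j))$ are bounded away from zero. These continua then meet a fixed compact subset of $N$, and their Riemannian diameters are also bounded away from zero. By \eqref{eq:cap}, $\capa(f_j(U),\gamma_j)\to0$. This contradicts Lemma \ref{lem:continua}.

(b) It suffices to show that $F=g^{-1}(\infty)$ has no boundary point in $U$. Suppose that $x$ is one. Then $N$ is open, and $f_j$ is non-constant for large $j$. Fix a ball $D\Subset N$ and put $V=N\setminus\bar D$. Choose a ball $B$ about $x$ with $2B\Subset U$ and $g(\overline{2B})\cap\bar D=\emptyset$. We may assume that $f_j(\overline{2B})\subset V$ for all $j$. Since $x\in\partial F$, there is a closed ball $B_0\subset B\setminus F$.

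We claim that $F\cap B$ contains no non-degenerate continuum. Suppose that $\gamma$ is one. The sets $f_j(\gamma)$ leave every compact subset of $N$. By \eqref{eq:cap}, there are $\phi_j\in C_0^\infty(V)$ with $\phi_j>1$ on $f_j(\gamma)$ and $\sup_j\int|\nabla\phi_j|^n<\infty$. Choose smoothly bounded compact neighborhoods $L_j\subset\{\phi_j>1\}$ of $f_j(\gamma)$ which also leave every compact set. Choose smoothly bounded open sets $G_j\Subset V$ which increase to $V$ and contain $\spt\phi_j\cup f_j(\overline{2B})$.

Let $u_j\colon N\to[0,1]$ be the capacity potential of $(G_j,L_j)$. It is continuous, equals $1$ on $L_j$ and $0$ outside $G_j$, is $n$-harmonic in $G_j\setminus L_j$, and is $n$-superharmonic in $G_j$. Moreover, $\int|\nabla u_j|^n\le\int|\nabla\phi_j|^n$. Every compact subset of $V$ lies in $G_j\setminus L_j$ for large $j$. So a subsequence converges weakly in $W^{1,n}_\loc(N)$ and locally uniformly in $V$ to a function $u$, with $\nabla u_j\to\nabla u$ weakly in $L^n$ on $N$. The limit is $n$-harmonic in $V$ and vanishes on $D$. Since $u_j$ has compact support in $V$,
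\[
0=\int_N|\nabla u|^{n-2}\langle\nabla u,\nabla u_j\rangle\longrightarrow\int_N|\nabla u|^n.
\]
Hence $u$ is constant, and so $u=0$.

The sets $f_j(B_0)$ lie in a fixed compact subset of $V$. Therefore $\eps_j=1/j+\max_{B_0}u_j\circ f_j$ tends to zero. For large $j$, the function
\[
v_j=\frac{\log(u_j\circ f_j+\eps_j)-\log(2\eps_j)}{\log(1/(2\eps_j))}
\]
satisfies $v_j\le0$ on $B_0$ and $v_j\ge1$ on $\gamma$. By \eqref{eq:log}, applied in $2B$ to $u_j+\eps_j$, we have $\int_B|\nabla v_j|^n\to0$. This contradicts Lemma \ref{lem:continua} and proves the claim.

Compact subsets of $F\cap B$ are thus totally disconnected, so $x$ has an open neighborhood $A\Subset B$ with $\partial A\cap F=\emptyset$. The sets $f_j(\partial A)$ lie in a fixed smoothly bounded compact set $L\subset N$. The complement of $L$ has finitely many components. Adding to $L$ those which are relatively compact, we may assume that none is. If $Y$ is a component of $N\setminus L$, then $f_j(A)\cap Y=f_j(\bar A)\cap Y$ is open and closed in $Y$, and relatively compact in $N$. It is therefore empty. Hence $f_j(x)\in L$ for large $j$, which contradicts $g(x)=\infty$.
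\end{proof}

\begin{proof}[Proof of Theorem \ref{th:open}]
The cluster set of $f$ at $0$ is a non-degenerate continuum in $\hN$, so it contains two distinct points $a,b\in N$. Fix $R>0$ so small that $\bar B(a,4R)$ is compact and does not contain $b$. Put $D_0=B(a,R)$, $D_1=B(b,R)$, and
\[
d(x)=\max_{i=0,1}\dist(x,f^{-1}(D_i)),\qquad0<|x|<1/2.
\]
The function $d$ is continuous and $0<d(x)\le|x|$. On $\B^n(x,d(x))$, the mapping $f$ omits $D_0$ or $D_1$.

\emph{Case 1: $\liminf_{x\to0}d(x)/|x|=0$.} We use Zalcman's selection of centres. Take $y_k\to0$ with $|y_k|/d(y_k)\to\infty$. Let $R_k$ be the maximum of
\[
x\mapsto\frac{|y_k|/2-|x-y_k|}{d(x)}
\]
on $\bar\B^n(y_k,|y_k|/2)$, let $x_k$ be a point where it is attained, and put $\rho_k=d(x_k)$. Then $R_k\to\infty$, $x_k\to0$, and $\rho_k\to0$. By maximality, $d(x_k+\rho_kv)\ge\rho_k/2$ for $|v|\le R_k/2$. Thus $g_k(v)=f(x_k+\rho_kv)$ omits $D_0$ or $D_1$ on every ball of radius $1/2$ centred in $\B^n(R_k/2)$.

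By Lemma \ref{lem:Montel}(a) and the Arzel\`a--Ascoli theorem, a subsequence of $(g_k)$ converges locally uniformly to some $g\colon\R^n\to\hN$. Since $g_k(\B^n(2))$ meets both $D_0$ and $D_1$, whose closures in $\hN$ are disjoint, $g$ is not constant. By Lemma \ref{lem:Montel}(b), $g$ is a $K$-quasiregular mapping into $N$.

\emph{Case 2: $\liminf_{x\to0}d(x)/|x|>0$.} By Lemma \ref{lem:Montel}(a), for any $\rho_k\to0$ a subsequence of the mappings $v\mapsto f(\rho_kv)$ converges locally uniformly on $\R^n\setminus\{0\}$ to a mapping into $\hN$. By Lemma \ref{lem:Montel}(b), the theorem holds with $x_k=0$ if one of these limits is non-constant. To see that this is so, we adapt the Lehto--Virtanen type argument of \cite[Lemma 3.1]{OP}.

Suppose that all the limits are constant. Then the diameter of $f(\partial\B^n(r))$ in $\hN$ tends to zero with $r$. Consequently, $a$ and $b$ are cluster values of the path $\alpha(r)=f(re_1)$ as $r\to0$. Choose $r_k\to0$ with $\alpha(r_k)\in B(a,R)$ and $\alpha(r_k)\to a$. Let $r_k'$ be the largest number in $(0,r_k)$ with $\alpha(r_k')\notin B(a,2R)$. We may assume that $\alpha(r_k')$ converges to a point $a'$, which is at distance $2R$ from $a$. Fix $\varrho\in(0,R/2)$ so small that
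\[
Y=N\setminus\bigl(\bar B(a,\varrho)\cup\bar B(a',\varrho)\bigr)
\]
is connected. For large $k$, the ring $A=\{r_k'<|x|<r_k\}$ satisfies $f(A)\subset B(a,3R)$ and $f(\partial A)\cap Y=\emptyset$. Thus $f(A)\cap Y$ is open and closed in $Y$. It contains a point of $\alpha$ at distance $R$ from $a$, but it does not contain $b\in Y$. This is a contradiction.
\end{proof}

\section{Proofs of the corollaries}\label{sec:cor}

Let $Z\colon\R^n\to\R^n\setminus\{0\}$ be the Zorich mapping \cite[I.3.3]{Ri}, or the exponential function if $n=2$. It is quasiregular, surjective, and periodic. If $g$ is a non-constant quasiregular mapping on $\R^n\setminus\{0\}$, then $g\circ Z$ is one on $\R^n$. Let $\iota$ be the inversion in the unit sphere followed by the reflection in a coordinate hyperplane. Then $Z\circ\iota$ is quasiregular on $\B^n\setminus\{0\}$, and it maps every punctured neighborhood of $0$ onto $\R^n\setminus\{0\}$.

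\begin{proof}[Proof of Corollary \ref{cor:elliptic}]
If $g\colon\R^n\to N$ is non-constant and quasiregular, then $g\circ Z\circ\iota$ has an essential singularity at $0$. The converse follows from Theorem \ref{th:open} and composition with $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:removable}]
If no such $\eps$ exists, then there are $K$-quasiregular mappings $f_k\colon\Omega_k\setminus E_k\to N$, with $\dimH E_k<1/k$, which have no $K$-quasiregular extension to $\Omega_k$. By the remark after Lemma \ref{lem:continuous}, $f_k$ has infinite energy at some point of $E_k$, which we may take to be the origin. Theorem \ref{th:sequence} and composition with $Z$ show that $N$ is quasiregularly elliptic.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:holomorphic}]
Give $N$ a Hermitian metric, and let $\omega(\xi,\xi')=\langle J\xi,\xi'\rangle$, where $J$ is the complex structure. For $n=2$ and $K=1$, the inequality \eqref{eq:qr} reads $\norm{Df}^2\le\langle Jf_x,f_y\rangle$. By the Cauchy--Schwarz inequality, it holds if and only if $f_y=Jf_x$. By Weyl's lemma, the $(1,\omega)$-quasiregular mappings are therefore exactly the holomorphic ones. If no $\eps$ existed, the preceding proof would give a non-constant holomorphic mapping $\bC\to N$, contrary to hyperbolicity.
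\end{proof}

\begin{ex}\label{ex:open}
Theorem \ref{th:zero} does not hold for open targets. Let $N=\R^n\setminus\bZ^n$ and
\[
E=\{0\}\cup\{x\in\B^n\setminus\{0\}\colon Z(\iota(x))\in\bZ^n\}.
\]
The set $E$ is countable and relatively closed in $\B^n$, and $Z\circ\iota\colon\B^n\setminus E\to N$ has an essential singularity at $0$. By Rickman's Picard theorem \cite[IV.2.1]{Ri}, a non-constant quasiregular mapping $\R^n\to\R^n$ omits only finitely many points. So every quasiregular mapping from $\R^n$ or $\R^n\setminus\{0\}$ to $N$ is constant.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984), 125--145.

\bibitem{BS} I. Benjamini and O. Schramm, \emph{Recurrence of distributional limits of finite planar graphs}, Electron. J. Probab. \textbf{6} (2001), no. 23.

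\bibitem{BBM} J. Bourgain, H. Brezis, and P. Mironescu, \emph{Lifting, degree, and distributional Jacobian revisited}, Comm. Pure Appl. Math. \textbf{58} (2005), 529--551.

\bibitem{BBN} J. Bourgain, H. Brezis, and H.-M. Nguyen, \emph{A new estimate for the topological degree}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005), 787--791.

\bibitem{FZ} D. Faraco and X. Zhong, \emph{A short proof of the self-improving regularity of quasiregular mappings}, Proc. Amer. Math. Soc. \textbf{134} (2006), 187--192.

\bibitem{Fr} C. Frances, \emph{Removable and essential singular sets for higher dimensional conformal maps}, arXiv:1110.0898.

\bibitem{GHP} P. Goldstein, P. Haj{\l}asz, and M. R. Pakzad, \emph{Finite distortion Sobolev mappings between manifolds are continuous}, Int. Math. Res. Not. IMRN (2019), 4370--4391.

\bibitem{HKM} J. Heinonen, T. Kilpel\"ainen, and O. Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

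\bibitem{Ho} I. Holopainen, \emph{Nonlinear potential theory and quasiregular mappings on Riemannian manifolds}, Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes \textbf{74} (1990).

\bibitem{HP} I. Holopainen and P. Pankka, \emph{A big Picard theorem for quasiregular mappings into manifolds with many ends}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1143--1150.

\bibitem{Ik} T. Ikonen, \emph{Quasiregular curves: Removability of singularities}, arXiv:2407.02334.

\bibitem{IP} T. Ikonen and J. Pim, \emph{A rescaling principle for quasiregular curves with applications to hyperbolicity}, arXiv:2607.09353.

\bibitem{Iw} T. Iwaniec, \emph{$p$-harmonic tensors and quasiregular mappings}, Ann. of Math. (2) \textbf{136} (1992), 589--624.

\bibitem{Ja} P. J\"arvi, \emph{Generalizations of Picard's theorem for Riemann surfaces}, Trans. Amer. Math. Soc. \textbf{323} (1991), 749--763.

\bibitem{Le} J. L. Lewis, \emph{On very weak solutions of certain elliptic systems}, Comm. Partial Differential Equations \textbf{18} (1993), 1515--1537.

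\bibitem{LYY} Q. Liu, Y. Yang, and Z. You, \emph{Brody hyperbolicity and genus-zero isoperimetric inequalities}, arXiv:2612.15120.

\bibitem{MR} P. Mattila and S. Rickman, \emph{Averages of the counting function of a quasiregular mapping}, Acta Math. \textbf{143} (1979), 273--305.

\bibitem{Mi} R. Miniowitz, \emph{Normal families of quasimeromorphic mappings}, Proc. Amer. Math. Soc. \textbf{84} (1982), 35--43.

\bibitem{Ni} T. Nishino, \emph{Prolongements analytiques au sens de Riemann}, Bull. Soc. Math. France \textbf{107} (1979), 97--112.

\bibitem{OP} Y. Okuyama and P. Pankka, \emph{Rescaling principle for isolated essential singularities of quasiregular mappings}, arXiv:1211.2977.

\bibitem{Pr} E. Prywes, \emph{A bound on the cohomology of quasiregularly elliptic manifolds}, Ann. of Math. (2) \textbf{189} (2019), 863--883.

\bibitem{Ri} S. Rickman, \emph{Quasiregular mappings}, Springer-Verlag, 1993.

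\bibitem{Ro} H. L. Royden, \emph{The Picard theorem for Riemann surfaces}, Proc. Amer. Math. Soc. \textbf{90} (1984), 571--574.

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste, and T. Coulhon, \emph{Analysis and geometry on groups}, Cambridge University Press, 1992.

\bibitem{Za} L. Zalcman, \emph{A heuristic principle in complex function theory}, Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
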